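# Increasing Hamiltonian paths and cycles in random edge-orderings: limit laws and the probability of non-existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinsson proved that a uniformly random edge-ordering of $K_n$ has an increasing Hamiltonian path with probability $1-o(1)$. We show that the failure probability is $\exp(-(\frac12+o(1))\log^2 n)$. We also prove his conjecture that the number of such paths is asymptotically log-normal, find the limit law of the number of increasing Hamiltonian cycles, and determine the critical window in $G(n,p)$.

## 1. Introduction

Order the edges of $K_n$ uniformly at random, and let $X_n$ be the number of increasing Hamiltonian paths. Then $\mathbb EX_n=n$.

**Previous results.** Lavrov and Loh [LL] proved that $\mathbb EX_n^2\sim \mathrm e n^2$, and hence that $\mathbb P(X_n>0)\ge 1/\mathrm e-o(1)$. Martinsson [M] proved that $\mathbb P(X_n=0)\to0$, without a rate. He also showed that every subsequential limit of $X_n/n$ has the same moments as
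$$W=\exp(\mathcal N-\tfrac12),\qquad \mathcal N\text{ standard normal}.$$
These moments do not determine the law, and he conjectured that $X_n/n$ converges to $W$ [M, Conjecture 1.3]. Angel, Ferber, Sudakov and Tassion [AFST] later treated longest increasing trails, and longest increasing paths in $G(n,p)$ with $p=o(1)$. I know of no improvement on [M] for Hamiltonian paths.

**New results.** Call a cycle increasing if its edges increase when it is traversed once from a suitable starting vertex.

**Theorem 1.** In a uniformly random edge-ordering of $K_n$:

1. $\mathbb P(X_n=0)=\exp\big(-(\frac12+o(1))\log^2n\big)$.
2. $X_n/n\to W$ in distribution.
3. The number of increasing Hamiltonian cycles converges in distribution to the mixed Poisson law $\mathrm{Po}(W)$. In particular, one exists with probability tending to $1-\mathbb E\,\mathrm e^{-W}\approx0.488$.

This is the case $p=1$ of the next theorem, with $u=\log n$ in part (c).

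**Theorem 2.** Order the edges of $G(n,p)$ uniformly at random, where $p=p(n)$. Let $X$ count either the increasing Hamiltonian paths or the increasing Hamiltonian cycles. Put $\mu=\mathbb EX$, which is $np^{n-1}$ or $p^n$ respectively.

* (a) If $\mu\to\infty$, then $X/\mu\to W$ in distribution.
* (b) If $\mu\to\lambda\in(0,\infty)$, then $X\to\mathrm{Po}(\lambda W)$ in distribution.
* (c) If $u\to\infty$ and $u\le\log\mu$, then both $\mathbb P(X<\mu \mathrm e^{-u})$ and $\mathbb P(X\le\mu \mathrm e^{-u})$ equal $\exp(-(\frac12+o(1))u^2)$.

In particular, at $p=1-(\log n+t)/n$ an increasing Hamiltonian path exists with probability tending to $1-\mathbb E\exp(-\mathrm e^{-t}W)$.

**Methods and credit.** Section 2 refines the second moment computation, encoding overlaps by words as in [LL, M]. Parts (a) and (b) use a form of the small subgraph conditioning method [RW, J], whose use for this problem was suggested in [LL]. Chin [C] obtained analogous limit laws for Hamilton cycles in random hypergraphs, also using short paths.

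The main new argument is the upper bound in (c), in Section 5. We plant a path in the measure conditioned on an arbitrary rare event, and control the result with second moment estimates. The use of the entropy chain rule for a conditioned measure goes back to Marton [Ma]; see also [KS].

Besides McDiarmid's bounded differences inequality and Brun's sieve, we use two published results. Write $\kappa_r$ for the $r$th cumulant and $\Phi$ for the standard normal distribution function.

**(T1)** (Rudzkis, Saulis and Statulevičius; see [DJS, Theorem 2.3].) Suppose $Y$ has mean $0$ and variance $1$, and $|\kappa_r(Y)|\le r!^{1+\gamma}\Delta^{2-r}$ for all $r\ge3$. There are positive constants $C_0,C_1,C_2$, depending only on $\gamma$, such that for $\Delta\ge C_0$ and $0\le t\le C_1\Delta^{1/(1+2\gamma)}$,
$$\Big|\log\frac{\mathbb P(\pm Y\ge t)}{\Phi(-t)}\Big|\le C_2\frac{1+t^3}{\Delta^{1/(1+2\gamma)}}.$$

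**(T2)** (Chen–Stein; [AGG, Theorem 1].) Suppose each indicator $I_\alpha$ is independent of the family $(I_\beta)_{\beta\notin N_\alpha}$, where $\alpha\in N_\alpha$. The total variation distance from $\sum I_\alpha$ to the Poisson law with the same mean is at most
$$2\sum_\alpha\sum_{\beta\in N_\alpha}\mathbb EI_\alpha\,\mathbb EI_\beta+2\sum_\alpha\sum_{\beta\in N_\alpha\setminus\{\alpha\}}\mathbb E[I_\alpha I_\beta].$$

## 2. Overlap estimates

Throughout, $n$ is large and $\mu$ is bounded away from zero, so $1-p=O(\log n/n)$. The letter $C$ denotes constants that may change from line to line.

Give the edges $e\in E=E(K_n)$ independent uniform labels $x_e\in[0,1]$. Keeping the edges with $x_e\le p$ and ordering them by label gives our model.

Put $m=n-1$ for paths and $m=n$ for cycles. A *route* $A$ is an ordering $(v_1,\dots,v_n)$ of the vertices, with edge sequence $(v_iv_{i+1})_{i\le m}$, where $v_{n+1}=v_1$. In set operations, $A$ stands for its edge set. We write $\mathbf E_A$ for the average over the $n!$ routes, and $\mathbb E$ for integration over the labels.

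Let $I_A$ indicate that the labels along $A$ increase and are at most $p$. Then $f_A=m!\,p^{-m}I_A$ is a probability density, and
$$L:=X/\mu=\mathbf E_Af_A .$$
For $S\subseteq E$ define
$$f_A^S=\mathbb E[f_A\mid x_S],\qquad F_S=\mathbf E_A[1_{S\subseteq A}f_A^S],\qquad b(S)=\mathbb EF_S^2,\qquad b_c=\sum_{|S|=c}b(S).$$
If $A\cap A'\cap R=S$, integrating out the unshared labels gives $\mathbb E[f_A^Rf_{A'}^R]=\mathbb E[f_A^Sf_{A'}^S]$. Hence
$$\mathbf E_{A,A'}\big[1_{A\cap A'\cap R=S}\,\mathbb E[f_A^Rf_{A'}^R]\big]\le b(S).\tag{1}$$

Set $\delta=\exp(-\sqrt{\log n})$. Let $E_2$ consist of the edges meeting a fixed set of $\lceil\delta n\rceil$ vertices, and put
$$E_1=E\setminus E_2,\qquad M=\mathbb E[L\mid x_{E_1}].$$
We have $|E_2|\le3\delta|E|$, and every route has between $\delta n/2$ and $3\delta n$ edges in $E_2$.

**Lemma 3.**

* (i) $b_c\le C\mathrm e^{-c/4}$ for $c\le m/2$, and $b_{m-d}\le C\mu^{-1}\mathrm e^{-d/4}$ for $d<m/2$.
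* (ii) $\mathbf E_{A,A'}\big[1\{A\ne A',\,|A\cap A'|>m/2\}\,\mathbb E[f_Af_{A'}]\big]=o(1/\mu)$.
* (iii) $\mathbb EM^2\le \mathrm e+o(1)$.
* (iv) If $1\le|S|\le\log n$ and $S$ has $k$ components, then $F_S\le q_S:=(3/n)^k$.

*Proof.* Clearly $b_0=1$ and $b_m=1/\mu$. Let $0<c<m$ and $d=m-c$. By symmetry we may fix $A$ and write
$$b_c=\sum_{S\subseteq A,\ |S|=c}\mathbf E_{A'}\big[1_{S\subseteq A'}\mathbb E[f_A^Sf_{A'}^S]\big].$$
The inner expectation vanishes unless the two routes list $S$ in the same order. In that case it equals $p^{-c}m!^2/(m+d)!$ times the number of ways to merge the two edge sequences, identifying only the edges of $S$.

Record a merge as a word with $c$ letters $\mathsf s$, $d$ letters $\mathsf a$ and $d$ letters $\mathsf a'$. The word determines $S$ and the positions of its edges in $A'$. Let $k$ be the number of components of $S$, and let $j=n-c-k$ be the number of vertices it misses.

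For paths, the components correspond to the runs of $\mathsf s$. Choosing the run lengths and then arranging the runs gives at most
$$\binom{c-1}{k-1}\frac{(2d+k)!}{d!^2\,k!}\tag{2}$$
words.

For cycles there are two changes.

* If the word begins and ends with $\mathsf s$, its first and last runs form one component. This adds at most $\binom{c-1}{k}\frac{(2d+k-1)!}{d!^2(k-1)!}$ words, and so multiplies (2) by $(2d+c)/(2d+k)\le m/d$.
* Two edges of $S$ may be first and last in one route but consecutive in the other. This forces $c=2$ and allows at most $2m$ words. Their contribution to $b_2$ is $O(m\cdot m!^2/(2m-2)!)=o(1)$, and we disregard them.

Both routes traverse every component with at least two edges in the same direction. A single-edge component has two possible directions. Given the word and these directions, $A'$ fits them with probability $j!/n!$.

Let $t_{c,k}$ be the contribution to $b_c$ from sets with $k$ components. With $r=n-c$, we have $(2d+k)!\le(2d)!\,(3r)^k$ and $j!\le r!\,(\mathrm e/r)^k$. Therefore
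$$t_{c,k}\le p^{-c}\chi\binom{c-1}{k-1}\frac{(6\mathrm e)^k}{k!}\prod_{i=1}^d\frac{d+i}{m+i},\qquad \chi=\begin{cases}(d+1)/n&\text{for paths},\\ m/d&\text{for cycles}.\end{cases}\tag{3}$$

(i) The product in (3) is at most $\mathrm e^{-cd/(m+d)}\le \mathrm e^{-\min(c,d)/3}$. Also,
$$\sum_k\binom{c-1}{k-1}\frac{(6\mathrm e)^k}{k!}\le\sum_k\frac{(6\mathrm ec)^k}{k!^2}\le \mathrm e^{9\sqrt c}.$$
This proves (i) for $c\le m/2$, where $\chi\le2$. It also proves (i) for $n^{2/3}<d<m/2$, since $p^{-c}\chi\le n/\mu$.

For $d\le n^{2/3}$, bound the product by $4^dd!/m^d$ and the binomial coefficient by $m^{k-1}/(k-1)!$. Since $d\le k+j$, in both cases we obtain
$$t_{c,k}\le\frac{(d+1)4^d}{\mu}\,\frac{(6\mathrm e)^k}{k!}\Big(\frac dm\Big)^j\le\frac{\mathrm e^{-d}}\mu\,\frac{C^k}{k!}\,(Cn^{-1/3})^j.\tag{4}$$
Summing over $k$ proves (i).

(ii) Terms with $d>n^{2/3}$ or $j\ge1$ contribute $o(1/\mu)$, by (i) and (4). Distinct routes with the same edge set contribute nothing. If $j=0$ and no component is a single edge, then the two routes have the same edge set.

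In the remaining terms, therefore, some run has length one. Among compositions of $c>m/2$ into a given number of parts, at most $d+1$, the proportion with a part equal to one is $O(d^2/n)$. Inserting this factor into (4) proves (ii).

(iii) For fixed $c$, count the directions exactly in the argument above. This gives
$$\limsup_n b_c\le\sum_k\frac{2^{k-c}}{k!}\,[z^c](2z+z^2+z^3+\cdots)^k .$$
The right-hand sides sum over $c\ge0$ to $\sum_k3^k/k!=\mathrm e^3$.

Now $\mathbb EM^2$ is the sum over $S\subseteq E_1$ of the left side of (1), with $R=E_1$. Fix $A$, a set $S$ of fixed size, and the positions in $A'$ of the vertices of $S$. The other vertices of $A'$ are uniformly permuted.

There are $(1-o(1))n$ edges of $A\cap E_1$ that are vertex-disjoint from $S$. For fixed $r$, any $r$ of them all lie in $A'$ with probability $O(n^{-r})$. If they are pairwise disjoint, this probability is $(1+o(1))(2/n)^r$, and only $O(n^{r-1})$ sets of $r$ edges are not pairwise disjoint. By Brun's sieve, $A'$ avoids all these edges with probability $\mathrm e^{-2}+o(1)$, uniformly.

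So sets of size $c$ contribute at most $(\mathrm e^{-2}+o(1))b_c$ to $\mathbb EM^2$. Write $b'_c=\sum_{S\subseteq E_1,\,|S|=c}b(S)$. Since every route has at least $\delta n/2$ edges in $E_2$, part (i) gives
$$b'_c\le C\mathrm e^{-c/4}\quad(c\le m/2),\qquad b'_c\le C\mathrm e^{-\delta n/8}\quad(c>m/2).\tag{5}$$
Dominated convergence now proves (iii).

(iv) Let $c=|S|$. The labels on $S$ prescribe the order of its edges. For each set of $c$ positions, a random route has these edges in these positions with probability at most $2^k(n-c-k)!/n!$. Summed over all sets of positions, the joint densities of the corresponding order statistics are at most $p^{-c}m!/(m-c)!$. Hence $F_S\le p^{-c}2^k(n-c-k)^{-k}\le(3/n)^k$. ∎

By the edge-transitivity of $K_n$, we also have
$$\sum_{|S|=c,\ S\cap E_2\ne\emptyset}b(S)\le3\delta c\,b_c.\tag{6}$$

## 3. A Gaussian statistic

Fix $\ell\ge2$. Constants in this section may depend on $\ell$. On $\mathbb R/\mathbb Z$ define
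$$\varphi(t)=\mathrm e^{-n\{t\}},\qquad\beta=\int\varphi,\qquad\psi=\varphi-\beta,$$
where $\{t\}$ is the fractional part. Then $|\psi|\le1$, and
$$\int\psi=0,\qquad\int|\psi|\le\frac2n,\qquad\int\psi^2\sim\frac1{2n},\qquad\int\psi(t)\psi(-t)\,dt=O(n^{-2}).$$
For each directed path $\gamma$ in $K_n$ with edges $e_1,\dots,e_k$, where $2\le k\le\ell$, put $\xi_\gamma=\prod_{i<k}\psi(x_{e_{i+1}}-x_{e_i})$. Define
$$Z(x)=\frac1n\sum_\gamma\xi_\gamma,\qquad\sigma^2=\sum_{k=2}^\ell2^{1-k}=1-2^{1-\ell}.$$

Independently of $x$, choose a uniform route $A$, and let $s_1<\dots<s_m$ be the order statistics of $m$ independent uniform points of $[0,p]$. Obtain $x'$ from $x$ by writing $s_1,\dots,s_m$ along $A$. Obtain $x''$ by making only those changes that lie in $E_1$. Then $x'$ has density $L$, and $x''$ has density $M$.

**Lemma 4.** There are $\sigma_n\to\sigma$ and $\varepsilon_n\to0$ such that:

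* (i) $\mathbb P(Z(x)\le t\sigma_n)=(1+o(1))\Phi(t)$, uniformly for $|t|\le\log^2n$.
* (ii) $\mathbb P(|Z(x')-Z(x)-\sigma^2|>\varepsilon_n)\le\exp(-\frac14\log^3n)$.
* (iii) $Z(x'')-Z(x')\to0$ in probability.

*Proof.* **Variance.** Integrating the label of an end edge of $\gamma$ annihilates $\xi_\gamma$. Hence $\mathbb EZ=0$, and $\mathbb E[\xi_\gamma\xi_{\gamma'}]=0$ unless each path contains both end edges of the other.

Suppose the common edges form at least two components, and the union has $r$ edges. The union then has at most $r$ vertices. Keeping only a set of factors $\psi$ that forms a spanning tree on the $r$ labels gives $\mathbb E|\xi_\gamma\xi_{\gamma'}|\le(2/n)^{r-1}$. So these pairs contribute $O(n)$ to $\operatorname{Var}(nZ)$.

Otherwise $\gamma'$ is $\gamma$ or its reverse. For paths with $k$ edges, these contribute $(1+o(1))n^22^{1-k}$ and $O(n^{3-k})$ respectively. Thus $\sigma_n^2:=\operatorname{Var}Z\to\sigma^2$.

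**Cumulants.** The following estimates also hold, uniformly, when the labels on one route are frozen at arbitrary values.

Let $D=\max_e\sum_{\gamma\ni e}|\xi_\gamma|$. Let $K$ be the largest number of edges at one vertex with labels in one interval $[i/n,(i+1)/n)$. Each such count is stochastically at most $2+\mathrm{Bin}(n,1/n)$, so $\mathbb E\,\mathrm e^K\le Cn^2$. For all $v$ and $t$ we have $\sum_w|\psi(\pm(x_{vw}-t))|\le CK$. Extending paths one edge at a time gives $D\le CK^\ell$. Hence
$$\mathbb ED^r\le(r\log n)^{Cr}\qquad(r\ge1).\tag{7}$$

For $R\subseteq E$ let $N_R=\sum_{\gamma\cap R\ne\emptyset}\xi_\gamma$. We claim that
$$|\kappa_r(N_R)|\le|R|\,(r\log n)^{Cr}\qquad(r\ge2).\tag{8}$$
The joint cumulant of $\xi_{\gamma_1},\dots,\xi_{\gamma_r}$ vanishes unless the graph on $[r]$ recording which paths share an edge is connected. Its absolute value is at most
$$r!\sum_\pi\mathbb E\prod_{i}\big|\xi_{\gamma_i}(x^{(\pi(i))})\big|,$$
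where $\pi$ runs over the partitions of $[r]$ and different blocks use independent copies of the labels.

Fix $\pi$ and a spanning tree on $[r]$; there are at most $r^{2r}$ choices. Sum over the paths, removing leaves one at a time. Each non-root path contributes a factor at most $\ell D$, and the root at most $|R|D$, with $D$ evaluated in the appropriate copy. Hölder's inequality and (7) give (8).

Taking $R=E$ gives $|\kappa_r(Z/\sigma_n)|\le r!^{C}(\sqrt n)^{2-r}$ for all $r\ge3$. Now (T1) proves (i).

The labellings $x'$ and $x''$ differ on at most $3\delta n$ edges, so $|Z(x'')-Z(x')|\le3\delta(D(x')+D(x''))$. With (7), this proves (iii).

**The shift.** We have $n(Z(x')-Z(x))=N_A(x')-N_A(x)$. Condition on $A$ and $s$. By (8), for even $r$ each of these two sums has $r$th central moment at most $n^{r/2}(r\log n)^{Cr}$. Take $r=2\lceil\log^2n\rceil$. Each sum is then within $n^{3/4}$ of its conditional mean, except with probability at most $\exp(-\frac13\log^3n)$.

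The mean of $N_A(x)$ is zero. Only paths with both end edges in $A$ contribute to the conditional mean of $N_A(x')$.

The paths contained in $A$ contribute $V+O(1)$, where
$$V=\sum_{k=2}^\ell\ \sum_{i\le m-k+1}\mathrm e^{-n(s_{i+k-1}-s_i)}.$$
Indeed, $\beta\le1/n$, and $\psi(s_i-s_{i+1})=O(1/n)$ for all but at most one $i$. For cycles, only $O(1)$ subpaths pass through the starting vertex.

Any other contributing path has $k$ edges, of which $c$ lie in $A$ and form $j\ge2$ segments. Given the segments, there are $O(n^{k+1-c-j})$ such paths. A gap of $g$ edges between the labels $s_i$ and $s_{i'}$ contributes the convolution
$$\psi^{*(g+1)}(s_{i'}-s_i)=\varphi^{*(g+1)}(s_{i'}-s_i)-\beta^{g+1}.$$
This is always $O(n^{-g})$, and it is $O(n^{-g-1})$ if $\{s_{i'}-s_i\}>n^{-1/2}$. The gap lengths sum to $k-c$. So these paths contribute $O(1+J/n)$ in total, where $J$ counts the pairs $i\ne i'$ with $\{s_{i'}-s_i\}\le n^{-1/2}$.

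We have $\mathbb EJ=O(n^{3/2})$. The law of $n(s_{i+k-1}-s_i)$ does not depend on $i$ and tends to $\mathrm{Gamma}(k-1,1)$, so $\mathbb EV=(\sigma^2+o(1))n$. Moving one of the $m$ points changes $V$ by $O(1)$ and $J$ by $O(n)$. By McDiarmid's inequality, $|V-\mathbb EV|\le n^{3/4}$ and $J\le n^{7/4}$, except with probability $\mathrm e^{-\Omega(\sqrt n)}$. This proves (ii). ∎

## 4. The limit laws and the lower bound

We first show that $M\to W$ in distribution. Put $W_\sigma=\mathrm e^{\sigma\mathcal N-\sigma^2/2}$ and $G(z)=\min(\mathrm e^{z-\sigma^2/2},T)$, with $T$ fixed. By Lemma 4, $G(Z)\to\min(W_\sigma,T)$ in distribution, and
$$\mathbb E[MG(Z)]=\mathbb EG(Z(x''))\to\mathbb EG(\sigma\mathcal N+\sigma^2)=\mathbb E[W_\sigma\min(W_\sigma,T)].$$
Lemma 3(iii) therefore gives
$$\limsup_n\mathbb E(M-G(Z))^2\le \mathrm e-2\,\mathbb E[W_\sigma\min(W_\sigma,T)]+\mathbb E[\min(W_\sigma,T)^2].$$
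As $T\to\infty$, the right side tends to $\mathrm e-\mathrm e^{\sigma^2}$, which tends to zero as $\ell\to\infty$. Hence $M\to W$.

**Proof of Theorem 2(a).** Pairs of routes with no common edge in $E_2$ contribute equally to $\mathbb EL^2$ and $\mathbb EM^2$. By (1), (6) and Lemma 3(i),
$$\mathbb E(L-M)^2=\mathbb EL^2-\mathbb EM^2\le\sum_{S\cap E_2\ne\emptyset}b(S)\le C(\delta+1/\mu)\to0.\qquad∎$$

**Proof of Theorem 2(b).** Condition on $x_{E_1}$. Apply (T2) to the indicators $I_A$, calling two routes neighbours when they share an edge of $E_2$. The conditional mean of $X$ is $\mu M$.

By (1), (6) and Lemma 3(i),(ii), the second sum in (T2) has expectation $o(1)$. The first sum has expectation at most
$$\mu^2\sum_{e\in E_2}\mathbb E\big(\mathbf E_A[1_{e\in A}f_A^{E_1}]\big)^2\le\mu^2\sum_{e\in E_2}\mathbb E\big(\mathbf E_A[1_{e\in A}f_A^{E_1\cup\{e\}}]\big)^2\le\mu^2\sum_{|S\cap E_2|=1}b(S),$$
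by Jensen's inequality and (1). The sets contributing to the last sum have $m-|S|\ge\delta n/2-1$. So this sum is $o(1)$, by (6) and Lemma 3(i).

Thus the law of $X$ is within $o(1)$ of $\mathrm{Po}(\mu M)$ in total variation, and $\mu M\to\lambda W$. ∎

**Proof of the lower bound in Theorem 2(c).** Fix $\varepsilon>0$ and $\ell$. Put $v=(1+\varepsilon)u=O(\log n)$ and $B=\{Z\le-v\}$. By Lemma 4(i),
$$\mathbb P(B)=\exp\big(-(1+o(1))v^2/(2\sigma^2)\big).$$
Since $\Phi(-y-t)\le \mathrm e^{-yt}\Phi(-y)$ for $y,t\ge0$, Lemma 4 also gives
$$\mathbb E[L1_B]=\mathbb P(Z(x')\le-v)\le\mathbb P(Z\le-v-\sigma^2+\varepsilon_n)+\mathrm e^{-\frac14\log^3n}\le \mathrm e^{-(1-o(1))v}\,\mathbb P(B).$$
By Markov's inequality, $\mathbb P(L<\mathrm e^{-u})\ge(1-o(1))\mathbb P(B)$. Let $\varepsilon\to0$ and $\ell\to\infty$. ∎

## 5. The upper bound

**Proposition 5.** Fix $0<a<1$, and let $u\to\infty$ with $u\le\log\mu$. If $B$ is any event with $\mathbb P(B)=\mathrm e^{-h}$ and $h\le a^5u^2/2$, then for large $n$,
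$$\mathbb E[L\mid B]\ge c_a\mathrm e^{-au},$$
where $c_a>0$ depends only on $a$.

The conclusion fails for $B=\{L\le \mathrm e^{-u}\}$. So for every $a<1$, this event eventually has probability less than $\exp(-a^5u^2/2)$. The proposition therefore completes the proof of Theorem 2.

### Set-up

Note that $u\le\log n$. Fix a deterministic order of $E$ in which $E_1$ comes first. In this section, comparisons between edges refer to this order, and $E_{\le e}=\{e':e'\le e\}$.

Let $\nu=\mathbb P(\cdot\mid B)$, and define
$$\rho_e=\frac{\mathbb P(B\mid x_{\le e})}{\mathbb P(B\mid x_{<e})},$$
with $\rho_e=1$ when the denominator vanishes. Write $\int_e$ for integration over $x_e$, and put $\nu_e[y]=\mathbb E_\nu\int_ey$ for functions $y$ of $x_{\le e}$. Then $\int_e\rho_e=1$, and $\nu$ has density $\prod_e\rho_e=\mathrm e^h1_B$.

If $G\ge0$ does not depend on $x_R$, integrating the labels in $R$ from last to first gives
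$$\mathbb E\Big[G\prod_{e\in R}\rho_e\Big]=\mathbb EG.\tag{9}$$

Let $\Psi(r)=r\log r-r+1$. The chain rule for entropy says that
$$\sum_e\nu_e[\Psi(\rho_e)]=\sum_e\mathbb E_\nu\log\rho_e=h.\tag{10}$$
We shall use the elementary bound $\Psi(r)\ge\frac13\min(|r-1|,|r-1|^2)$.

Define a probability measure $\mathbb Q$ on pairs $(A,x)$ as follows. Choose $A$ uniformly and draw its labels with density $f_A$. Then draw the other labels in order, using the densities $\rho_e$. Given $A$, the labels have joint density $f_A\prod_{e\notin A}\rho_e$. Consequently,
$$\mathbb E[L\mid B]=\mathbb E_{\mathbb Q}\prod_{e\in A}\rho_e.\tag{11}$$
We will show that this product is at least $\frac12\mathrm e^{-au}$ with $\mathbb Q$-probability bounded away from zero.

Put $\eta=\delta^2$. Let $\mathcal A$ be the event that $|\rho_e-1|\le\eta$ for all $e\in A\cap E_1$, and set
$$\Lambda=-\sum_{e\in A\cap E_1}\log\rho_e,\qquad\mathcal G=\mathcal A\cap\{\Lambda\le au\}.$$
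Say that $A$ is *alive at $e$* in either of these cases:

* $e\in E_1$, and $|\rho_{e'}-1|\le\eta$ for all $e'\in A$ with $e'<e$.
* $e\in E_2$, the event $\mathcal G$ holds, and $\sum_{e'\in A\cap E_2,\,e'<e}(1-\rho_{e'})_+\le\frac12$.

Being alive at $e$ depends only on $A$ and $x_{<e}$. Define
$$w_{A,e}=1\{e\in A,\ A\text{ alive at }e\}\,f_A^{E_{\le e}}\prod_{e'\in A,\ e'<e}\rho_{e'}^{-1},\qquad w_e=\mathbf E_Aw_{A,e},$$
where $w_{A,e}=0$ whenever the indicator vanishes. By (9), every function $y\ge0$ of $x_{\le e}$ satisfies
$$\mathbb E_{\mathbb Q}\big[y\,1\{e\in A,\ A\text{ alive at }e\}\big]=\nu_e[w_ey].\tag{12}$$

Suppose $A\cap A'\cap E_{\le e}=S$. Let $\omega$ be a deterministic upper bound for $\prod_{e'\in S\setminus\{e\}}\rho_{e'}^{-1}$ on the event that $A$ is alive at $e$. The density of $\nu$ cancels one factor $\rho_{e'}^{-1}$ for each earlier edge $e'\in A\cup A'$. So (9) gives
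$$\nu_e[w_{A,e}w_{A',e}]\le\omega\,\mathbb E[f_A^Sf_{A'}^S].\tag{13}$$
For $e\in E_1$ we may take $\omega=\mathrm e^{2\eta|S|}$.

### Step 1: large weights are negligible

We claim that
$$\sum_{e\in E_1}\nu_e\big[w_e1\{w_e>\delta^5\}\big]=o(1).\tag{14}$$

For $e\in A\cap E_1$ and $S\subseteq A$ with $\max S=e$, let
$$w_e^{A,S}=\mathbf E_{A'}\big[1_{A\cap A'\cap E_{\le e}=S}\,w_{A',e}\big].$$
These terms sum over $S$ to $w_e$. Put $s=\lceil\log^{2/3}n\rceil$ and write $w_e=U_{A,e}+V_{A,e}$, where $U_{A,e}$ collects the terms with $|S|>s$. The left side of (14) is at most
$$2\delta^{-5}\sum_{e\in E_1}\mathbf E_A\nu_e[w_{A,e}U_{A,e}]+4\delta^{-10}\sum_{e\in E_1}\mathbf E_A\nu_e[w_{A,e}V_{A,e}^2].\tag{15}$$
By (13) and (5), the first sum is at most $\sum_{c>s}\mathrm e^{2\eta c}b'_c\le C\mathrm e^{-s/5}=o(\delta^5)$.

For the second sum, recall $q_S$ from Lemma 3(iv). When $e\in S\subseteq A$ and $|S|\le s$, there are at most $s^2$ choices for the component containing $e$, and at most $ns$ for each other component. Summing over these sets gives
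$$\sum_Sq_S\le\sum_{k\le s}s^2(ns)^{k-1}(3/n)^k=n^{-1+o(1)}.$$
By Cauchy–Schwarz, $V_{A,e}^2\le n^{-1+o(1)}\sum_{|S|\le s}(w_e^{A,S})^2/q_S$.

Expand each square using two routes $A'$ and $A''$, and let $T=A'\cap A''\cap E_{\le e}$. Then $T\supseteq S$ and $\max T=e$. The cancellation that gave (13) now gives
$$\nu_e[w_{A,e}w_{A',e}w_{A'',e}]\le \mathrm e^{4\eta|T|}\,\mathbb E[f_A^Sf_{A'}^Tf_{A''}^T].$$
Average over the three routes, keeping only the conditions $S\subseteq A$ and $T\subseteq A'\cap A''$. The result is at most
$$\mathrm e^{4\eta|T|}\,\mathbb E[F_SF_T^2]\le \mathrm e^{4\eta|T|}q_S\,b(T).$$
Each $T$ has at most $|T|^s$ nonempty subsets of size at most $s$. By (5), the second sum in (15) is therefore at most
$$n^{-1+o(1)}\sum_cc^s\mathrm e^{4\eta c}b'_c\le n^{-1+o(1)}(Cs)^s=n^{-1+o(1)}.$$
This proves (14).

### Step 2: the route survives $E_1$

For every edge $e$, put
$$g_e=(1-\rho_e)1\{|\rho_e-1|\le\eta\},\qquad\bar g_e=\int_eg_e\rho_e,\qquad y_e=\min\Big(1,\frac{(\rho_e-1)^2}{\eta^2}\Big)+|\bar g_e|.$$
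Since $\int_e\rho_e=1$, we have
$$\bar g_e=\int_e(\rho_e-1)1\{|\rho_e-1|>\eta\}-\int_eg_e^2.$$
It follows that $\int_ey_e\le C\eta^{-2}\int_e\Psi(\rho_e)$. Also $y_e\le2$.

Let $Y=\sum_{e\in A\cap E_1}y_e1\{A\text{ alive at }e\}$. By (12), (14) and (10),
$$\mathbb E_{\mathbb Q}Y\le C\delta^5\eta^{-2}h+o(1)=o(1).$$
Thus $\mathbb Q(Y<1)\to1$. The first edge of $A\cap E_1$ with $|\rho_e-1|>\eta$ would contribute at least $1$ to $Y$. Hence
$$Y<1\quad\Longrightarrow\quad\mathcal A\text{ holds},\qquad\sum_{e\in A\cap E_1}g_e^2\le1,\qquad\sum_{e\in A\cap E_1}|\bar g_e|\le1.\tag{16}$$

### Step 3: $\mathbb Q(\mathcal G)$ is bounded away from zero

Let $\widehat M=\mathbf E_A\big[1_{\mathcal A}f_A^{E_1}\prod_{e\in A\cap E_1}\rho_e^{-1}\big]$. The argument for (13), together with (5) and Lemma 3(iii), gives
$$\mathbb E_\nu\widehat M^2\le\mathbb EM^2+\sum_c(\mathrm e^{2\eta c}-1)b'_c\le \mathrm e+o(1).$$
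So every function $G\ge0$ of $x_{E_1}$ satisfies
$$\mathbb E_{\mathbb Q}[G1_{\mathcal A}]=\mathbb E_\nu[\widehat MG]\le\big((\mathrm e+o(1))\,\mathbb E_\nu G^2\big)^{1/2}.\tag{17}$$
We construct a function that would violate (17) if $\mathcal G$ were unlikely.

Put $v_e=\int_eg_e^2\rho_e$ and $\tau=(1-a)/2$. The product $\prod_e\big(\rho_e^{-\tau}/\int_e\rho_e^{1-\tau}\big)$ has $\nu$-mean one, and $\prod_e\rho_e=\mathrm e^h$ holds $\nu$-almost surely. Moreover,
$$-\log\int_e\rho_e^{1-\tau}\ge\int_e\big(\tau+(1-\tau)\rho_e-\rho_e^{1-\tau}\big)\ge(1-o(1))\frac{\tau(1-\tau)}2v_e.$$
For the last inequality, note that the integrand is nonnegative and apply Taylor's theorem where $|\rho_e-1|\le\eta$. Since $1-\tau>a$, Markov's inequality yields
$$\nu\Big(\sum_{e\in E_1}v_e>a^4u^2\Big)\le\exp\Big(\tau h-(1-o(1))\frac{\tau(1-\tau)}2a^4u^2\Big)=o(1).\tag{18}$$
By (17) and Step 2, this event also has $\mathbb Q$-probability $o(1)$.

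Set $\theta=1/(a^2u)$, and define
$$\zeta_e=\theta(g_e-\bar g_e)\,1\Big\{\theta^2\sum_{e'\le e}v_{e'}\le1\Big\},\qquad H=\prod_{e\in E_1}(1+\zeta_e),\qquad H_0=\prod_{e\in E_1\setminus A}(1+\zeta_e).$$
The indicator depends only on $x_{<e}$. For every $x$ we have
$$|\zeta_e|\le2\theta\eta,\qquad\int_e\zeta_e\rho_e=0,\qquad\sum_e\int_e\zeta_e^2\rho_e\le1.$$
The product $\prod_{e\in E_1}(1+\zeta_e)^2/(1+\int_e\zeta_e^2\rho_e)$ has $\nu$-mean one, so $\mathbb E_\nu H^2\le \mathrm e$. Under $\mathbb Q$, given $A$ and its labels, the other labels are also drawn with the densities $\rho_e$. The same argument therefore gives $\mathbb E_{\mathbb Q}H_0=1$ and $\mathbb E_{\mathbb Q}H_0^2\le \mathrm e$.

Let $\mathcal D$ be the event that $Y<1$, $\ \theta^2\sum_{e\in E_1}v_e\le1$ and $\Lambda>au$. We have shown that $\mathbb Q(\mathcal D^c)\le\mathbb Q(\mathcal G)+o(1)$. On $\mathcal D$, (16) gives
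$$\log\frac H{H_0}=\sum_{e\in A\cap E_1}\log(1+\zeta_e)\ge\theta\sum_{e\in A\cap E_1}g_e-O(\theta)\ge\theta\Lambda-O(\theta)\ge\frac1a-o(1).$$
Apply (17) with $G=H$, and then Cauchy–Schwarz:
$$\mathrm e+o(1)\ge \mathrm e^{1/a-o(1)}\,\mathbb E_{\mathbb Q}[H_01_{\mathcal D}]\ge \mathrm e^{1/a-o(1)}\Big(1-\sqrt{\mathrm e\,\mathbb Q(\mathcal D^c)}\Big).$$
It follows that
$$\liminf_n\mathbb Q(\mathcal G)\ge \mathrm e^{-1}\big(1-\mathrm e^{1-1/a}\big)^2>0.\tag{19}$$

### Step 4: the route survives $E_2$

Suppose $A$ is alive at $e\in E_2$. The product of $\rho_{e'}$ over any set of earlier edges of $A\cap E_2$ is at least $\frac12$. Also, for $S\subseteq A$,
$$\prod_{e'\in S\cap E_1}\rho_{e'}^{-1}=\mathrm e^\Lambda\prod_{e'\in(A\cap E_1)\setminus S}\rho_{e'}\le \mathrm e^{au+\eta(m-|S|)}.$$
So in (13) we may take either $\omega=2\mathrm e^{2\eta|S|}$ or $\omega=2\mathrm e^{au+\eta(m-|S|)}$. Use the first when $|S|\le m/2$ and the second otherwise. By (6), Lemma 3(i) and $\mu\ge \mathrm e^u$,
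$$\sum_{e\in E_2}\nu_e[w_e^2]\le6\delta\sum_{c\le m/2}c\,\mathrm e^{2\eta c}b_c+2\mathrm e^{au}\sum_{d<m/2}\mathrm e^{\eta d}b_{m-d}\le C\big(\delta+\mathrm e^{-(1-a)u}\big).$$

If $\mathcal G$ holds and $\sum_{e\in A\cap E_2}(1-\rho_e)_+>\frac12$, then the edges at which $A$ is alive already contribute more than $\frac12$ to this sum. By Markov's inequality, (12), Cauchy–Schwarz and (10), this has $\mathbb Q$-probability at most
$$2\sum_{e\in E_2}\nu_e\big[w_e(1-\rho_e)_+\big]\le C\sqrt{h\big(\delta+\mathrm e^{-(1-a)u}\big)}=o(1),$$
because $h\le u^2\le\log^2n$ and $u\to\infty$.

Thus $\prod_{e\in A}\rho_e\ge\frac12\mathrm e^{-au}$ with $\mathbb Q$-probability at least $\mathbb Q(\mathcal G)-o(1)$. By (11) and (19), this proves Proposition 5, and with it Theorems 1 and 2. ∎
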